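\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\hE}{\widehat{E}}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Triangulating $3$--dimensional pseudomanifolds]{A direct triangulation of $3$--dimensional pseudomanifolds with an application to locally flat links}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{57Q15, 57N80, 57M30}
\keywords{Pseudomanifold, triangulation, Schoenflies theorem, locally flat link}

\begin{abstract}
We give a short proof of the theorem of Banagl and Friedman that compact topological pseudomanifolds of dimension at most $3$ are triangulable. The proof starts from Moise's theorems on manifolds, and it replaces Munkres's theory of locally triangulable spaces by an innermost circle argument and a Schoenflies argument. No taming theorem is assumed, and the triangulability of locally flat links follows as an application.
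\end{abstract}

\maketitle

\section{Introduction}

The triangulation problem for $3$--manifolds was solved in 1952 by Moise \cite{Mo52}, by way of the approximation of homeomorphisms by piecewise linear (PL) ones. Two years later, Bing \cite{Bi} and Moise \cite{Mo54} proved the difficult relative theorem that locally tame sets in a $3$--manifold are tame, and in 1957 Munkres \cite{Mu} triangulated all locally polyhedral spaces of dimension at most $3$. Banagl and Friedman \cite{BF} brought this last result to bear on topological pseudomanifolds, the spaces of intersection homology theory \cite{GM}. They showed that the conical neighborhoods of a compact pseudomanifold of dimension at most $3$ can be made to satisfy Munkres's hypotheses, so that the pseudomanifold is triangulable. Their study of combinatorial moves and state sums rests on this theorem. The geometric work in its proof, however, lies inside Munkres's $27$--page paper. One may instead unglue the space along its singular curves and try to triangulate the manifold that results, but the curves are then only known to be locally flat, and one needs the taming theorem.

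In this paper, we deduce the triangulation theorem directly from the case of manifolds without boundary. The only deep result we quote is Moise's theorem on the existence and uniqueness of PL structures for such manifolds. Some result of this kind is unavoidable, since closed manifolds are pseudomanifolds. Beyond it we need only the existence of collars, general position for two surfaces, invariance of domain and the Jordan--Brouwer theorem. We make no use of Munkres's theorem, of the taming theorem, or of the Hauptvermutung for $3$--complexes.

The idea is to allow the charts to be incompatible at finitely many points and then to cut those points out. Moise's theorem makes every chart PL away from the singular locus. So if we divide the singular locus into small pieces and assign a single chart to each piece, we get a PL structure everywhere except at the points of division. At such a point, one chart is PL to the left and another is PL to the right. We take a small sphere from each chart and join the left end of the first to the right end of the second. This is possible because the two spheres meet only in the manifold part of the space. The result is a PL sphere, and a Schoenflies argument shows that it bounds a cone, which we triangulate as a cone.

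The individual techniques are classical. Straightening charts by approximation goes back to Moise, and surgery on innermost circles to Alexander \cite{Al}. The proof of Lemma \ref{L: cone} is Morton Brown's proof of the generalized Schoenflies theorem \cite{Br60}, carried out in a union of $3$--spheres with a common circle; Bellamy and Lysko \cite{BL} have adapted the same proof to another class of spaces. What we contribute is the reduction of the triangulation theorem to these steps.

As an application, we show that any given stratification can be triangulated by subcomplexes. This recovers the theorem of Bing and Moise in the case of locally flat links in closed $3$--manifolds.

\section{Triangulability of 3--pseudomanifolds}

We first recall the spaces in question, as they are defined in \cite{BF}. We write $cL$ for the open cone on $L$, with $c\emptyset$ a point.

\begin{definition}
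An \emph{$n$--dimensional topological stratified pseudomanifold} is a paracompact Hausdorff space with a filtration
\[
X=X_n\supset X_{n-1}=X_{n-2}\supset\cdots\supset X_0\supset X_{-1}=\emptyset
\]
having the following properties.
\begin{enumerate}
\item Each $X_i-X_{i-1}$ is an $i$--manifold, possibly empty.
\item The complement of the \emph{singular locus} $\Sigma=X_{n-2}$ is dense.
\item Each point of $X_i-X_{i-1}$ has an open neighborhood $U\subset X-X_{i-1}$ and a homeomorphism $\phi\colon \R^i\times cL\to U$, where $L$ is a compact stratified pseudomanifold of dimension $n-i-1$, such that $\phi(\R^i\times cL_{j-i-1})=U\cap X_j$ for $j\geq i$. We call $\phi$ a \emph{chart}.
\end{enumerate}
\end{definition}

Along the singular curves of a $3$--pseudomanifold, $L$ is a disjoint union of circles, and it is convenient to have a name for the local model.

\begin{definition}
For $m\geq1$, let $E_m$ be the union of $m$ copies of $\R^3$, called \emph{sheets}, identified along their first coordinate \emph{axis} $Z=\R$. Thus $E_m$ is the product of $\R$ with the open cone on $m$ circles. Its unit sphere $\Theta_m$ consists of $m$ two--spheres with two points in common. Since $E_m\cong c\Theta_m$, the one--point compactification $\hE_m$ is homeomorphic to the suspension of $\Theta_m$.
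\end{definition}

A \emph{PL structure} on a space is a covering by open sets, each identified with a polyhedron, such that the transition maps are PL; see \cite{Hu,RS}. A compact Hausdorff space with a PL structure is a finite polyhedron, for the following standard reason. Cover it by finitely many compact polyhedra $Y_i$, each contained in one of the given open sets. Triangulate a compact neighborhood of $Y_i$ so that $Y_i$ is a full subcomplex whose star misses the frontier. Send the vertices of $Y_i$ to distinct basis vectors and all other vertices to $0$, and extend linearly over the neighborhood and by $0$ outside it. The product of these maps is a PL embedding in a euclidean space.

\begin{theorem}[{\cite[Theorem 2.2]{BF}}]\label{T: main}
Every compact topological stratified pseudomanifold $X$ of dimension $n\leq3$ is homeomorphic to the polytope of a finite simplicial complex.
\end{theorem}

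\begin{proof}
If $n=0$ or $1$, then $X$ is a finite set or a finite union of circles. So let $n=2$ or $3$, and assume the theorem in lower dimensions. We will use the following form of the manifold case; see \cite{Mo52}, \cite[Sections 8, 35 and 36]{Mo77}, or, for another proof in dimension $3$, \cite{Ha}.

\begin{theorem}[Rad\'o, Moise]\label{T: Moise}
Every separable metric manifold $M$ of dimension $2$ or $3$ without boundary admits the structure of a PL manifold. If $h\colon M'\to M$ is a homeomorphism between two such PL manifolds and $\epsilon\colon M'\to(0,\infty)$ is continuous, then there is a PL homeomorphism $h'\colon M'\to M$ such that the distance from $h(x)$ to $h'(x)$ is less than $\epsilon(x)$ for all $x$.
\end{theorem}

The set $X_0$ is closed and discrete, hence finite. Consider a chart $\phi\colon P=\R^i\times cL\to U$ at a point of $\Sigma$. By induction $L$ can be triangulated, and we may assume that its finitely many singular points are vertices. Then $P$ is a polyhedron, and $Q=\phi^{-1}(\Sigma)$ is a subpolyhedron consisting of a point, a line, or finitely many rays from the apex. Since triangulated curves and surfaces are PL manifolds, $P-Q$ is a PL manifold. We also see that the compact Hausdorff space $X$ is second countable, so it has a metric $\rho$. Fix a PL structure on the manifold $M=X-\Sigma$. If $\Sigma=\emptyset$, we are done.

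\medskip
\emph{Straightening the charts off $\Sigma$.}
Apply Theorem \ref{T: Moise} to $\phi\colon P-Q\to U-\Sigma$ with $\epsilon(x)=\frac12\rho(\phi(x),\Sigma)$, and call the resulting PL homeomorphism $\phi'$. The homeomorphism $\theta=\phi'\phi^{-1}$ of $U-\Sigma$ moves each point by less than half its distance from $\Sigma$. Hence $\theta^{-1}$ moves each point by less than its distance from $\Sigma$, and both maps extend continuously by the identity on $U\cap\Sigma$. Replacing $\phi$ by $\theta\phi$, we may assume that \emph{every chart is PL off $\Sigma$}.

\medskip
\emph{A PL structure off a finite set.}
If $n=2$, then $\Sigma$ is finite, and we put $F=\emptyset$. If $n=3$, then $\Sigma$ is a finite graph, and we choose a finite set $F\subset\Sigma-X_0$ that cuts it into pieces of small diameter. In either case, we can arrange that the closure of each component $C$ of $\Sigma-F$ lies in the image $U_C$ of a chart $\phi_C$. The open sets
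\[
M\qquad\text{and}\qquad U_C-(\Sigma-C)
\]
cover $X-F$, and any two of them meet only in $M$, where all charts are PL. They therefore define a PL structure on $X-F$. This finishes the proof for $n=2$.

\medskip
\emph{Filling in the points of $F$.}
Let $n=3$ and $p\in F$, and let $C_-$ and $C_+$ be the components of $\Sigma-F$ on the two sides of $p$; they need not be distinct. Both $U_{C_-}$ and $U_{C_+}$ contain $p$. In the domain $(P,Q)$ of either chart, the preimage of $p$ has arbitrarily small open neighborhoods that are PL homeomorphic to some $(E_m,Z)$. This is clear if $i=1$. If $i=0$, it holds because $p\notin X_0$ and the link of a vertex in the triangulated $2$--pseudomanifold $L$ is a disjoint union of circles. By restricting the two charts, we obtain open embeddings
\[
\phi_-\colon E_m\to X,\qquad \phi_+\colon E_{m'}\to\phi_-(E_m),
\]
with $\phi_\pm(0)=p$ and $\phi_\pm^{-1}(\Sigma)=Z$, which orient $\Sigma$ in the same way at $p$ and satisfy the following condition:
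\begin{equation}\label{E: sides}
\begin{split}
&\phi_-\text{ is a PL map into $X-F$ off the ray }[0,\infty)\subset Z,\\
&\phi_+\text{ is a PL map into $X-F$ off the ray }(-\infty,0]\subset Z.
\end{split}
\end{equation}
We take the sets $\phi_-(E_m)$ belonging to different points of $F$ to be disjoint.

Lemma \ref{L: sphere} below uses \eqref{E: sides} to find a compact neighborhood $W_p\subset\phi_-(E_m)$ of $p$ whose frontier $S_p$ is a subpolyhedron of $X-F$, and Lemma \ref{L: cone} shows that $W_p$ is the closed cone on $S_p$. The compact set $Y=X-\bigcup_p\Int W_p$ lies in $X-F$. It is a subpolyhedron, because its frontier is one. So $Y$ is triangulated by a finite complex in which each $S_p$ is a subcomplex, and adding a simplicial cone on each of these subcomplexes triangulates $X$.
\end{proof}

It remains to prove the two lemmas. Recall that $S\subset W$ is \emph{collared} in $W$ if there is an open embedding $S\times[0,1)\to W$ with $(s,0)\mapsto s$. It is \emph{locally collared} if it is covered by relatively open subsets that are collared in $W$. In a metric space, locally collared subsets are collared \cite[Theorem 1]{Br62}.

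\begin{lemma}\label{L: sphere}
Let $\phi_\pm$ be as in \eqref{E: sides}. Then $p$ has a compact neighborhood $W\subset\phi_-(E_m)$ whose frontier $S$ is a subpolyhedron of $X-F$, is homeomorphic to $\Theta_m$, and is collared in $W$.
\end{lemma}

\begin{proof}
Identify $E_m$ with its image under $\phi_-$, so that $p=0$ and $\phi_+$ maps $E_{m'}$ into $E_m$. Off the axis, the standard PL structure of $E_m$ is that of $X-F$. A sheet of $E_{m'}$ remains connected when the axis is removed, so $\phi_+$ carries it into a single sheet of $E_m$. By invariance of domain, its image is a neighborhood of $0$ in that sheet. As $\phi_+$ is injective and open, it follows that $\phi_+$ matches the sheets bijectively. Define points $a<b<0<d$ of $Z$ by
\[
b=\phi_+(-1),\qquad d=\phi_+(1),\qquad a=b-1.
\]

We now work in the $j$th sheet, which we call $\R^3$, with the two spheres
\[
R=\partial\big([a,0]\times[-1,1]^2\big),\qquad T_0=\phi_+\big(\partial[-1,1]^3\big).
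\]
Both are PL off $Z$. The first meets $Z$ in $\{a,0\}$ and the second in $\{b,d\}$, so $R\cap T_0$ is a compact subset of $\R^3-Z$. By general position, there are $2$--spheres that coincide with $T_0$ near $Z$ and are PL and transverse to $R$ off $Z$. Among these, choose one, $T$, that meets $R$ in as few circles as possible.

The core of each of the open annuli $R-Z$ and $T-Z$ generates $H_1(\R^3-Z)\cong\Z$. For $R$ this is clear. For $T$ it suffices to consider a small circle around $d$, and hence to consider $T_0$. Now $\phi_+$ induces a map $\Z\to\Z$ on the first homology of the complements of the axes in the two sheets. This map is onto, because the image of $\phi_+$ contains small meridians of $Z$, and the claim follows. Consequently, a circle of $R\cap T$ bounds a disk in $R-Z$ if and only if it bounds a disk in $T-Z$.

Suppose that some circle of $R\cap T$ bounds such disks, and choose it so that its disk $\Delta\subset R-Z$ is innermost. The interior of $\Delta$ then misses $T$. Replacing the disk in $T-Z$ by $\Delta$ and pushing slightly off $R$ reduces the number of circles, contrary to the choice of $T$. So every circle of $R\cap T$ separates $a$ from $0$ in $R$ and separates $b$ from $d$ in $T$. There is at least one circle, since $b$ is inside $R$ and $d$ is outside.

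Let $\gamma$ be the circle nearest to $d$ on $T$. It bounds a disk $\Delta_+\subset T$ with $\Delta_+\cap Z=\{d\}$ and $\Delta_+\cap R=\gamma$, and a disk $\Delta_-\subset R$ with $\Delta_-\cap Z=\{a\}$. Then
\[
S_j=\Delta_-\cup\Delta_+
\]
is a $2$--sphere that meets $Z$ only at $a$ and $d$. It is PL off $Z$. Near $a$ it is a plane perpendicular to the axis in the coordinates $\phi_-$, and near $d$ it is such a plane in the coordinates $\phi_+$. Since $a<0<d$, condition \eqref{E: sides} shows that $S_j$ is a subpolyhedron of $X-F$.

Let $W_j$ be the closure of the bounded component of $\R^3-S_j$. Near each of its points, $S_j$ divides the sheet into two half--spaces. We have just seen this at $a$ and $d$, and elsewhere $S_j$ is a PL surface in a PL $3$--manifold. By the Jordan--Brouwer theorem, exactly one of the two half--spaces lies in $W_j$. In particular, $W_j\cap Z=[a,d]$.

Finally, let $W=\bigcup_jW_j$. This is a compact neighborhood of $0$ with frontier $S=\bigcup_jS_j\cong\Theta_m$. Near $a$ and near $d$, it consists of the same half--space in every sheet, in the coordinates $\phi_-$ and $\phi_+$ respectively. Thus $S$ is locally collared in $W$ at these two points as well as at all others, and so it is collared.
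\end{proof}

\begin{lemma}\label{L: cone}
Let $W\subset E_m$ be a compact set whose frontier $S$ is homeomorphic to $\Theta_m$ and is collared in $W$. Then $W$ is homeomorphic to the closed cone on $S$ by a homeomorphism that is the identity on $S$.
\end{lemma}

\begin{proof}
We follow Brown \cite{Br60}. Write $E=E_m$ and $\hE=\hE_m$. Call a point of $\hE$ \emph{axial} if it lies on $Z\cup\{\infty\}$ or if $m=1$. For $m>1$, invariance of domain shows that the axial points are exactly the non-manifold points. So for every $m$, homeomorphisms between open subsets of $\hE$ preserve axial points. Any two axial points can be moved to $0$ and $\infty$ by applying the same M\"obius transformation in every sheet. Radial homeomorphisms of $E$ then give us the following.
\begin{itemize}
\item[$(*)$] If $x\neq y$ are axial, $K\subset\hE-\{y\}$ is compact, and $V$ is a neighborhood of $x$, then some homeomorphism of $\hE$ is the identity near $x$ and carries $K$ into $V$.
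\end{itemize}

Let $\kappa\colon S\times[0,2)\to W$ be a collar, and consider the disjoint compact sets
\[
A=W-\kappa(S\times[0,1)),\qquad B=\hE-\Int W.
\]
Then $W/A$ is the closed cone on $S$, so we must show that $W/A\cong W$ relative to $S$. Collapsing $A$ and $B$ to two points $\alpha$ and $\beta$ turns $\hE$ into the suspension $H$ of $S$. Thus $H\cong\hE$, and $\alpha$ and $\beta$ are axial in $H$. If $s\in S$ corresponds to a point of $\Theta_m\cap Z$, then $\kappa(s,t)$ is axial in $\hE$ for $0<t<2$. In particular, $A$ contains the axial point $\kappa(s,1)$, and $z=\kappa(s,\frac12)$ is axial both in $\hE$ and in $H$.

\medskip
\emph{Every neighborhood of $A$ contains an open copy of $E$ that contains $A$.}
Identify $\hE-\{z\}$ with $E$, and let $D$ be a closed ball about the origin of this copy of $E$, large enough that $A\cup B\subset\Int D$. The image of $D$ in $H$ misses $z$. By $(*)$, some homeomorphism of $H$ is the identity near $\beta$ and moves this image off $\alpha$. Being the identity near $\beta$, it lifts to a homeomorphism of $\hE/A$, which carries $D/A$ into $\hE/A-\{\alpha\}=\hE-A$. We obtain a map
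\[
u\colon D\to\hE-A
\]
that induces an open embedding of $(\Int D)/A$. The point $u(A)$ is axial, because $\alpha$ is.

Now let $U\subset\Int D$ be an open neighborhood of $A$. The compact set $u(D)$ misses the axial point $\kappa(s,1)$. So $(*)$ gives a homeomorphism $g$ of $\hE$ that is the identity near $u(A)$ and carries $u(D)$ into $u(U)$. Then $u^{-1}gu$, defined to be the identity on $A$, is an open embedding of $\Int D\cong E$ into $U$ whose image contains $A$.

\medskip
\emph{Shrinking $A$ to a point.}
Fix a metric on $W$, and put $U_0=\Int W$ and $h_0=\mathrm{id}_W$. Suppose that we have an open neighborhood $U_k\subset\Int W$ of $A$ and a homeomorphism $h_k$ of $W$. Choose an open copy of $E$ between $A$ and $U_k$. A compactly supported radial homeomorphism $r$ of this copy, extended by the identity, moves $A$ as close to the origin as we like. We may therefore choose $r$ so that $h_{k+1}=h_kr$ satisfies $\diam h_{k+1}(A)<2^{-k}$. Then choose an open neighborhood $U_{k+1}$ of $A$, within distance $2^{-k}$ of $A$, such that
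\[
\overline{U}_{k+1}\subset U_k\qquad\text{and}\qquad\diam h_{k+1}(U_{k+1})<2^{-k}.
\]

For $l\geq k$ we have $h_l=h_k$ off $U_k$, and hence $h_l(U_k)=h_k(U_k)$. So the $h_k$ converge uniformly to a continuous surjection $h\colon W\to W$ that fixes $S$ and is constant on $A$. Off $U_k$, the map $h$ equals $h_k$, so there it is injective and avoids $h_k(U_k)$. On the other hand, $h(A)\subset h_{k+1}(\overline{U}_{k+1})\subset h_k(U_k)$. Since $\bigcap_kU_k=A$, the map $h$ induces a continuous bijection $W/A\to W$, which is the required homeomorphism.
\end{proof}

\section{Skeleta and locally flat links}

Banagl and Friedman show that the points forced by the local topology to lie in $X_1$ form a subcomplex of every triangulation \cite[Section 2]{BF}. A chosen singular locus may also contain curves of manifold points, and an arbitrary triangulation need not respect these. We can make such curves topologically visible by doubling and then argue as they do.

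\begin{proposition}\label{P: skeleta}
The triangulation in Theorem \ref{T: main} can be chosen so that every $X_i$ is the polytope of a subcomplex.
\end{proposition}

\begin{proof}
Any finite set can be made a set of vertices by subdividing, so we may assume that $n=3$. Let $X'$ be the union of two copies of $X$ along $\Sigma$. This is a compact stratified pseudomanifold with $X'_1=\Sigma$ and $X'_0=X_0$; its charts come from those of $X$ by doubling each $L$ along its own singular locus. Triangulate $X'$ with the points of $X_0$ among the vertices.

Near a point of $\Sigma-X_0$, the space $X'$ has at least two sheets. Hence $\Sigma$ is the union of $X_0$ and the closed set of non-manifold points of $X'$. The latter set is a union of open simplices, since any two points of an open simplex have homeomorphic pointed neighborhoods. So $\Sigma$ is a subcomplex. Every open simplex outside $\Sigma$ is connected and therefore lies in just one of the two copies of $X$. Thus each copy is a subcomplex as well.
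\end{proof}

A link $\Lambda$ in a $3$--manifold is \emph{locally flat} if each of its points has a neighborhood $U$ with $(U,U\cap\Lambda)\cong(\R^3,\R)$. We obtain the following case of the theorem of Bing \cite{Bi} and Moise \cite{Mo54}.

\begin{corollary}
If $\Lambda$ is a locally flat link in a closed $3$--manifold $N$, then $N$ has a triangulation in which $\Lambda$ is a subcomplex.
\end{corollary}

\begin{proof}
Stratify $N$ by $N_2=N_1=\Lambda$ and $N_0=\emptyset$, and apply Proposition \ref{P: skeleta}.
\end{proof}

\end{document}
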